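# The sharp uniform renewal theorem for sampling with and without replacement, and resource-limited Wright–Fisher models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lay intervals of lengths $w_1,\dots,w_n$, with sum $1$, end to end in uniformly random order, and let $\varphi_i$ be the probability that interval $i$ covers the point $q$. We prove that
$$\sum_i|\varphi_i-w_i|\le C\Big(\frac{\sum_i w_i^2}{\min(q,1-q)}\Big)^{1/2},$$
which is optimal up to the absolute constant. This determines the rate in Neyman's 1982 renewal theorem and answers a question of Kurz on the Shapley–Shubik index. We also prove a sharp local version with no smallness assumption on the lengths. It follows that the stopping summand of every renewal process with finite mean becomes size-biased in total variation at a universal rate, with no lattice or smoothness condition. As an application, we extend the two-size Wright–Fisher limit of Alsmeyer, Cordero and Dopmeyer to compact type spaces and random costs.

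## 1. Introduction

Alsmeyer, Cordero and Dopmeyer [1], following [6], study a population in which offspring of two sizes are produced until a budget $R$ is used up. The last offspring is size-biased, and this selects for large size. Their diffusion limit requires the size bias to hold uniformly over the composition of the population. We determine how uniformly it holds in general.

The basic problem is finite. Fix weights $w_1\ge\dots\ge w_n>0$ with sum $1$, and a level $q\in(0,1)$. Order the items uniformly at random. Item $i$ is *pivotal* if the total weight of its predecessors lies in $[q-w_i,q)$. Let $\varphi_i$ be the probability of this event. Thus $\varphi$ is the Shapley–Shubik index of the weighted majority game $[q;w]$. Put
$$\Delta=w_1,\qquad s=\sum_i w_i^2\le\Delta,\qquad \kappa=\min(q,1-q),\qquad m_N=\sum_{i>N}w_i .$$
Throughout, $C$ and $c$ denote positive absolute constants.

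### Previous results

- For independent steps in $\{\vartheta,1\}$, with $\vartheta$ fixed, [1, Proposition 3.1] proves that the stopping summand converges to the size-biased law uniformly in $\mathbb P(\xi=\vartheta)$. It gives no rate.
- The strongest general result is due to Neyman [11]. For every $\varepsilon>0$ there are $\delta,K>0$ such that $\Delta<\delta$ and $\kappa>K\Delta$ imply $\|\varphi-w\|_1<\varepsilon$.
- Berbee [2] proved that a pivot exists almost surely for countably many weights. This is the exchangeable version of Kesten's theorem [7] that strictly increasing pure-jump subordinators do not hit given points. Neyman [12] later proved that all weighted majority games have an asymptotic value. These statements are qualitative.
- Kurz [8, Research question 4] asked which power indices satisfy a bound $\mathrm{const}\cdot\Delta^\alpha/\kappa^\beta$. He noted that for $\varphi$ such a bound might be implicit in [11]; I know of no published one. He conjectured the bound $5\Delta/\kappa$ in [9]. A version of [10] excludes any linear bound, using games with equal heavy players and some light players of total power of order $\sqrt\Delta$.

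### New results

**Theorem 1.** For all $w$ and $q$,
$$\|\varphi-w\|_1\le C\sqrt{s/\kappa},\qquad \|\varphi-w\|_2\le C\,s/\kappa .$$
Conversely, for every $q\in(0,1)$ and $\Delta_0\in(0,1]$ there are weights with $\Delta\le\Delta_0$ and $\|\varphi-w\|_1\ge c\min(1,\sqrt{\Delta_0/\kappa})$.

Hence Kurz's inequality holds for $\varphi$ exactly when $\alpha\le1/2$ and $\beta\ge\alpha$. His conjectured linear bound is true, up to the constant, in $\ell^2$. The upper bounds are the new part of Theorem 1. The lower bound adapts the heavy/light construction to all $q$ and $\Delta_0$.

The next theorem says that, whatever the largest weights are, the remaining items share their pivot probability in proportion to weight.

**Theorem 2.** For all $w$, $q$ and $1\le N<n$, with $\rho_N=m_N^{-1}\sum_{i>N}\varphi_i$,
$$\sum_{i>N}|\varphi_i-\rho_Nw_i|\le \frac{C}{\sqrt{N\kappa}} .$$
This is optimal up to the constant whenever $N\kappa\ge1$.

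For sampling with replacement, let $(Y_i,\xi_i)$ be i.i.d., where $Y_i$ is an arbitrary mark, $\xi_i\ge0$ and $\mu=\mathbb E\xi\in(0,\infty)$. Put $S_n=\xi_1+\dots+\xi_n$ and $\tau=\min\{n:S_n\ge R\}$.

**Theorem 3.** For every such law and every $R>0$,
$$\sup_A\Big|\mathbb P\big((Y_\tau,\xi_\tau)\in A\big)-\frac{\mathbb E[\xi;\,(Y,\xi)\in A]}{\mu}\Big|\le C\sqrt{\frac{\mathbb E[\xi\min(\xi,R)]}{\mu R}} .$$
In particular, the error is at most $C/\sqrt R$ for all step laws on $[0,1]$. This order is attained within the two-size family of [1], with $\vartheta$ depending on $R$.

If $F$ is the step law and $U$ its renewal measure, then $\mathbb P(\xi_\tau\in dx)=U([R-x,R))\,F(dx)$. So Theorem 3 contains a form of Blackwell's theorem that holds for lattice and non-lattice laws alike:
$$\int\big|U([R-x,R))-x/\mu\big|\,F(dx)\le C\sqrt{\mathbb E\xi^2/(\mu R)} .$$

Section 5 also gives a quantitative form of Berbee's theorem. Section 6 proves the Fleming–Viot limit for resource-limited populations.

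**Idea of the proof.** Delete item $j$, lower the level by a uniform amount in $[0,w_j]$, and move to the new pivot. This defines a Markov kernel that is exactly reversible with respect to $w$. We show that its rows are close to $\varphi$ on the $N$ heaviest items, and then sum over dyadic ranges of ranks.

## 2. Two estimates

In this section the weights form any finite family with total $W\le1$ and sum of squares at most $s$. Give the items independent uniform arrival times $U_i\in[0,1]$. Put
$$X_t=\sum_iw_i1_{\{U_i\le t\}},\qquad \Lambda(v)=\sum_i\min(w_i/v,1).$$
Time reversal, $U_i\mapsto1-U_i$, replaces $X_t$ by $W-X_{(1-t)-}$ and preserves the law.

The first lemma is a finite analogue of Erickson's bound for the renewal function [3].

**Lemma 4.** Let $I$ be an interval of length at most $v>0$, and let $L$ be the Lebesgue measure of $\{t\in[0,1]:X_t\in I\}$. Then
$$\|L\|_{L^8}\le \frac{C}{1+\Lambda(v)}.$$

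*Proof.* Put $b_i=\min(w_i/v,1)$ and fix $x\in(0,1)$. If $L>x$, the set in question is an interval with endpoints $\sigma<\sigma'$, and either $\sigma\le\frac12$ or $\sigma'\ge\frac12$. Moreover, the items arriving in $(\sigma,\sigma+x]$ satisfy $\sum b_i\le1$.

The entrance time $\sigma$ is a stopping time. Given the past at $\sigma$, the remaining items arrive in $(\sigma,\sigma+x]$ independently, each with probability at least $x$. Apply Markov's inequality to $\exp(-\sum b_i)$. On $\{\sigma\le\frac12\}$, the conditional probability of $L>x$ is at most
$$e\prod_{i:U_i>\sigma}\big(1-x(1-e^{-b_i})\big)\le e\prod_{i:U_i>1/2}(1-xb_i/2).$$
The right side has expectation $e\prod_i(1-xb_i/4)\le e^{1-x\Lambda(v)/4}$.

Time reversal handles the case $\sigma'\ge\frac12$. Thus $\mathbb P(L>x)\le2e^{1-x\Lambda(v)/4}$. Since also $L\le1$, the lemma follows. ∎

Let $X^i_t$ be the sum with item $i$ omitted, and put
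$$\pi_i(t,r)=\mathbb P(r-w_i\le X_t^i<r).$$
Then $\pi_i(t,r)\,dt$ is the probability that $i$ arrives in $dt$ and is pivotal for the level $r$. This is Owen's diagonal formula [13]. Conditioning on whether $U_i\le t$ gives the Margulis–Russo identity
$$t(1-t)\,\pi_i(t,r)=\mathbb E\big[1_{\{X_t\ge r\}}(1_{\{U_i\le t\}}-t)\big].\tag{1}$$

**Lemma 5.** Let $\eta,v>0$, and let $r,r'\in[\eta,W-\eta]$ satisfy $|r-r'|\le v$. For a measurable $\omega:[0,1]\to[0,1]$, put
$$d_i=\int_0^1\omega(t)\big(\pi_i(t,r)-\pi_i(t,r')\big)\,dt .$$
Then, for every $N\ge1$ and every set $B$ of at most $N$ items,
$$\sum_{i\in B}|d_i|\le C\Big(\frac{\sqrt{N/\eta}}{1+\Lambda(v)}+\frac1{N\eta}\Big).\tag{2}$$
Also,
$$\|d\|_2\le C\Big(\frac{\eta^{-1/2}}{1+\Lambda(v)}+\frac s\eta\Big).\tag{3}$$

*Proof.* Assume $r'\le r$. Let $I=[r',r)$, and let $L$ be as in Lemma 4. For numbers $|a_i|\le1$ put
$$Z_t=\sum_ia_i(1_{\{U_i\le t\}}-t).$$
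The process $Z_t/t$ is a reverse martingale. So Doob's inequality gives, for $p\in\{2,4\}$ and $0<h\le 1$,
$$\Big\|\sup_{h\le t\le1}|Z_t|/t\Big\|_{L^p}\le2\|Z_h\|_{L^p}/h.\tag{4}$$

Fix $u\in(0,1]$. For either level $r$ or $r'$, the pivot arrives in $[0,u]$ with probability at most $\mathbb P(X_u\ge\eta)$. The same bound holds for $[1-u,1]$, since $W-X_{1-u}$ has the law of $X_u$. On the remaining times use (1) and $\frac1{t(1-t)}=\frac1t+\frac1{1-t}$. This gives
$$\Big|\sum_ia_id_i\Big|\le4\,\mathbb P(X_u\ge\eta)+A+A',\qquad A=\mathbb E\int_u^11_{\{X_t\in I\}}\frac{|Z_t|}t\,dt.\tag{5}$$
By time reversal, $A'$ is the same expression with $W-I$ in place of $I$. Both intervals have length at most $v$ and lie in $[\eta,W-\eta]$, so it suffices to estimate $A$.

For (2), take $a_i=\operatorname{sgn}d_i$ on $B$, $a_i=0$ elsewhere, and $u=1/N$. Markov's inequality gives $\mathbb P(X_u\ge\eta)\le1/(N\eta)$. For $h\ge1/N$,
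$$\mathbb EZ_h^4\le Nh+3(Nh)^2\le4(Nh)^2 .$$
Split the integral in $A$ into the ranges $[h,2h\wedge1]$, where $h=2^k/N\le1$ and $k\ge0$. Such a range contributes only if $X_{2h\wedge1}\ge\eta$, an event of probability at most $\min(1,2h/\eta)$. Hölder's inequality with exponents $8,4,8/5$ and (4) yield
$$A\le C\|L\|_{L^8}\sum_h\sqrt{N/h}\,\min(1,h/\eta)^{5/8}\le C\|L\|_{L^8}\sqrt{N/\eta}.$$
The last step holds because the terms decay geometrically on both sides of $h=\eta$. Lemma 4 now proves (2).

For (3), take any $a$ with $\|a\|_2=1$, and $u=\eta/2$. Since $\mathbb EX_u\le u$ and $\operatorname{Var}X_u\le us$, Chebyshev's inequality gives $\mathbb P(X_u\ge\eta)\le2s/\eta$. Since $\mathbb EZ_u^2\le u$, Cauchy–Schwarz and (4) give $A\le C\|L\|_{L^2}\,\eta^{-1/2}$. Apply Lemma 4 and take the supremum over $a$. ∎

## 3. The upper bounds in Theorems 1 and 2

Return to decreasing weights with sum $1$, and let $\Lambda$ refer to the whole family. We have
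$$\Lambda(w_j)\ge j,\qquad \frac1{s+v}\le\Lambda(v)\le\frac1v .\tag{6}$$
Only the bound $\Lambda(v)\ge1/(s+v)$ needs comment. It follows from $\Lambda(v)\ge\sum_iw_i/(w_i+v)$ and Jensen's inequality for the probability vector $w$.

### The reversible kernel

Let $\pi_i^{(j)}$ denote $\pi_i$ for the family with item $j$ deleted. For $i\ne j$ define
$$P(j,i)=\frac1{w_j}\int_0^{w_j}\!\!\int_0^1\pi_i^{(j)}(t,q-v)\,dt\,dv .$$
At most one item is pivotal for any level, so $P(j,j):=1-\sum_{i\ne j}P(j,i)$ is nonnegative.

**Lemma 6.** $w_jP(j,i)=w_iP(i,j)$ for all $i,j$.

*Proof.* Let $i\ne j$, and let $X_t^{ij}$ omit both items. Let $J_t$ be a primitive of $y\mapsto\mathbb P(X_t^{ij}<y)$. Then
$$\int_0^{w_j}\pi_i^{(j)}(t,q-v)\,dv=J_t(q)-J_t(q-w_j)-J_t(q-w_i)+J_t(q-w_i-w_j).$$
This is symmetric in $i$ and $j$. ∎

Put $D(j,i)=\varphi_i-P(j,i)$. Then
$$\sum_iD(j,i)=0,\qquad w_j\varphi_i-w_i\varphi_j=w_jD(j,i)-w_iD(i,j).\tag{7}$$
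Below, sums run over existing indices, so $N$ may exceed $n$.

**Lemma 7.** For all $j$ and all integers $N\ge1$,
$$\sum_{i\le N}|D(j,i)|\le C\Big(\frac{\sqrt{N/\kappa}}{\Lambda(w_j)}+\frac1{N\kappa}\Big),\qquad \|D(j,\cdot)\|_2\le C\,\frac{s+w_j}\kappa .$$

*Proof.* Both left sides are at most $2$. If $w_j>\kappa/2$, then $\Lambda(w_j)<2/\kappa$. The first bracket is then at least $\frac12\sqrt{N\kappa}+1/(N\kappa)\ge\frac12$, and both claims are trivial.

Suppose $w_j\le\eta:=\kappa/2$. The family without $j$ has total $W=1-w_j$, and $[q-w_j,q]\subset[\eta,W-\eta]$. Every level in this interval has a pivot, so $P(j,j)=0$.

For $i\ne j$, conditioning on whether $j$ has arrived gives
$$\pi_i(t,q)=(1-t)\,\pi_i^{(j)}(t,q)+t\,\pi_i^{(j)}(t,q-w_j).$$
Hence $D(j,i)$ is the average over $v\in[0,w_j]$ of
$$\int_0^1(1-t)\big[\pi_i^{(j)}(t,q)-\pi_i^{(j)}(t,q-v)\big]dt+\int_0^1t\,\big[\pi_i^{(j)}(t,q-w_j)-\pi_i^{(j)}(t,q-v)\big]dt .$$
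Apply Lemma 5 to both integrals, in the family without $j$. The levels differ by at most $w_j$, and deleting $j$ lowers $\Lambda(w_j)$ by exactly $1$. Together with (6), this gives both bounds for the entries $i\ne j$.

Finally, $D(j,j)=\varphi_j$ is the expected time that $X^j$ spends in $[q-w_j,q)$. By Lemma 4 it is at most $C/\Lambda(w_j)$, which both bounds absorb. ∎

### Summing over ranks

For $0\le M<n$ put
$$\mathcal E_M=\sum_{i>M}|\varphi_i-\rho_Mw_i|,$$
and put $\mathcal E_M=0$ for $M\ge n$. Then $\mathcal E_M\le2$. Since $\rho_0=1$, we have $\mathcal E_0=\|\varphi-w\|_1$.

Fix $M<n$ and $N>M$, and let
$$e_{M,N}=\sum_{M<i\le N}|\varphi_i-\rho_Mw_i|.$$
Summing the second identity in (7) over $j>M$ and using the first gives
$$m_M(\varphi_i-\rho_Mw_i)=\sum_{j>M}w_jD(j,i)+w_i\sum_{j\le M}D(i,j).$$
Take absolute values, sum over $M<i\le N$, and exchange the names of $i$ and $j$ in the last term. We obtain
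$$m_M\,e_{M,N}\le\sum_{j>M}w_j\sum_{i\le N}|D(j,i)| .\tag{8}$$

The numbers $\varphi_i-\rho_Mw_i$, $i>M$, sum to zero. So if $N<n$,
$$|\rho_N-\rho_M|\,m_N=\Big|\sum_{i>N}(\varphi_i-\rho_Mw_i)\Big|\le e_{M,N}.$$
Therefore $\mathcal E_M\le\mathcal E_N+2e_{M,N}$, which also holds trivially for $N\ge n$. Combining this with (8) and Lemma 7 gives
$$\mathcal E_M\le\mathcal E_N+C\Big(\sqrt{\frac N\kappa}\;\frac1{m_M}\sum_{j>M}\frac{w_j}{\Lambda(w_j)}+\frac1{N\kappa}\Big).\tag{9}$$

*Upper bound in Theorem 2.* Take $M\ge1$ and $N=2M$ in (9). Since $\Lambda(w_j)>M$ for $j>M$,
$$\mathcal E_M\le\mathcal E_{2M}+C\big((M\kappa)^{-1/2}+(M\kappa)^{-1}\big).$$
If $M\kappa\ge1$, iterating gives $\mathcal E_M\le C(M\kappa)^{-1/2}$. If $M\kappa<1$, the same bound follows from $\mathcal E_M\le2$.

*Upper bounds in Theorem 1.* Take $M=0$ and $N=\lceil1/s\rceil\le2/s$ in (9). By (6), $\sum_jw_j/\Lambda(w_j)\le2s$. With the bound on $\mathcal E_N$ just proved,
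$$\mathcal E_0\le C\big(\sqrt{s/\kappa}+s/\kappa\big).$$
Since $\mathcal E_0\le2$, this proves the $\ell^1$ bound.

By (7), $\varphi-w=\sum_jw_jD(j,\cdot)$. So Lemma 7 gives
$$\|\varphi-w\|_2\le \frac C\kappa\sum_jw_j(s+w_j)=\frac{2Cs}{\kappa}.\qquad∎$$

## 4. Sharpness

Let $q\le\frac12$, $j=\lceil q/\Delta_0\rceil$ and $k=\lfloor j/q\rfloor$. For small $\varepsilon>0$ and large $d$, take:

- $k$ heavy items of weight $h=(1-\varepsilon)q/j\le\Delta_0$;
- one remainder item of weight $1-\varepsilon-kh\in[0,h)$, omitted if this is zero;
- $d$ light items of weight $\varepsilon/d$.

The $\lceil qd\rceil$-th light item to arrive is pivotal if it is preceded by exactly $j$ heavy items and not by the remainder. Its arrival time tends to $q$ in probability as $d\to\infty$. So the probability of a light pivot has limit inferior at least
$$(1-q)\,\mathbb P(\mathrm{Bin}(k,q)=j).$$
Here $j=\lfloor(k+1)q\rfloor$ is a mode, and the variance is at most $j$. By Chebyshev's inequality, the displayed quantity is at least $c/\sqrt j$, and hence at least a constant times $\min(1,\sqrt{\Delta_0/q})$. The light items have total weight $\varepsilon$, which can be arbitrarily small. This proves the lower bound in Theorem 1 for $q\le\frac12$.

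For $q>\frac12$, reverse the order. The pivot becomes the first item taking the sum strictly above $1-q$. Use the weights constructed for $1-q$ and the $(\lfloor(1-q)d\rfloor+1)$-th light item.

For Theorem 2, take $\Delta_0=1/(2N)$. Then $k\ge2N$, $m_N\ge\frac12$ and $\rho_N\le2$. The light items contribute at least $c\min(1,(N\kappa)^{-1/2})-2\varepsilon$ to $\mathcal E_N$. This completes the proofs of Theorems 1 and 2. ∎

## 5. Independent steps and infinitely many weights

*Proof of Theorem 3.* First suppose that $\xi$ is bounded. Permute the first $n$ pairs by an independent uniform permutation, which does not change their joint law. Condition on the unpermuted pairs.

On $\{S_n>2R\}$, apply Theorem 1 with weights $\xi_i/S_n$ and level $R/S_n$, discarding zero weights. It shows that the conditional law of the stopping pair is within total variation distance
$$\min\Big\{1,\ C\Big(\frac{\sum_{i\le n}\xi_i^2}{R\,S_n}\Big)^{1/2}\Big\}$$
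of $S_n^{-1}\sum_{i\le n}\xi_i\delta_{(Y_i,\xi_i)}$. Fix $A$, take expectations and let $n\to\infty$. The strong law and bounded convergence give the bound $C\sqrt{\mathbb E\xi^2/(\mu R)}$.

In general, put $\varepsilon=\mathbb E[\xi\min(\xi,R)]/(\mu R)$. We may assume $\varepsilon\le\frac12$. Replace each step by $\xi\wedge R$ and keep $(Y,\xi)$ as its mark. This does not change $\tau$. We have
$$\mathbb E(\xi\wedge R)\ge(1-\varepsilon)\mu,\qquad \mathbb E(\xi\wedge R)^2\le\varepsilon\mu R.$$
So the law of the stopping pair is within $C\sqrt{2\varepsilon}$ of the law biased by $\xi\wedge R$. That law is within $\mathbb E(\xi-R)^+/\mu\le\varepsilon$ of the law biased by $\xi$. This proves the upper bound.

For sharpness, let $R>2$, $k=\lceil R\rceil-1$ and $\vartheta=(R-k)/k\le1/k$. Let $\xi$ equal $\vartheta$ or $1$, each with probability $\frac12$. If the first $2k$ steps contain $k$ of each size and the last is small, then $\xi_\tau=\vartheta$. This event has probability
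$$\frac12\binom{2k}k4^{-k}\ge\frac1{4\sqrt k},$$
whereas the size-biased probability of $\vartheta$ is at most $1/k$. ∎

**Corollary 8.** Let $w_1\ge w_2\ge\dots>0$ be an infinite sequence with sum $1$, ordered by independent uniform arrival times. For $1\le N<M$,
$$1-\sum_{i\le M}\varphi_i\le\frac{m_M}{m_N}+\frac C{\sqrt{N\kappa}} .\tag{10}$$
In particular $\sum_i\varphi_i=1$, which is Berbee's theorem. The upper bounds of Theorems 1 and 2 remain valid.

*Proof.* Let $\varphi^{(n)}$ be the pivot law for the first $n$ items at level $q$, for large $n$. Almost surely $t\mapsto X^i_t$ is strictly increasing, and this process is independent of $U_i$. So $X^i_{U_i}$ has no atoms, and therefore $\varphi^{(n)}_i\to\varphi_i$.

Apply Theorem 2 after normalizing the first $n$ weights. It gives
$$1-\sum_{i\le M}\varphi_i^{(n)}\le\frac{m_M-m_n}{m_N-m_n}+\frac C{\sqrt{N\kappa_n}},\qquad\text{where }\kappa_n\to\kappa .$$
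This proves (10). Letting $M\to\infty$ and then $N\to\infty$ gives $\sum_i\varphi_i=1$. By Scheffé's lemma $\varphi^{(n)}\to\varphi$ in $\ell^1$, so the bounds pass to the limit. ∎

## 6. Resource-limited populations with arbitrary types

Let $(E,d)$ be a compact metric space of types. Let $\mathcal P$ be the set of probability measures on $E$, with the Wasserstein distance $W_1$.

For each budget $R$, fix a measurable map $Q_R:\mathcal P\to\mathcal P$, describing selection and mutation. Fix also a probability kernel $F_R(x,\cdot)$ on $[0,K_R]$, the cost law of type $x$, with mean $\ell_R(x)$.

Given the current type distribution $\nu$, draw i.i.d. pairs $(Y_i,\xi_i)$ from $Q_R(\nu)(dx)F_R(x,d\xi)$ until their total cost reaches $R$. The next state is
$$\nu'=\frac1\tau\sum_{i\le\tau}\delta_{Y_i}.$$
If the mean cost is zero, set $\nu'=Q_R(\nu)$. Call the resulting chain $(\nu^R_n)$. We assume:

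1. $K_R/R\to0$, and $\ell_R\to\ell$ uniformly, where $\ell:E\to[0,\infty)$ is Lipschitz.
2. There are $\lambda\ge0$ and a Lipschitz map $\Phi:\mathcal P\to\mathcal P$ such that, for every Lipschitz $f$ and uniformly in $\nu$,
$$R\,(Q_R(\nu)-\nu)(f)\to\lambda(\Phi(\nu)-\nu)(f).$$

The cost laws need not converge, and $\ell$ may vanish on part of $E$.

Define the signed measure
$$b(\nu)=\lambda(\Phi(\nu)-\nu)+(\ell-\nu(\ell))\,\nu .$$
For $G(\nu)=g(\nu(f_1),\dots,\nu(f_k))$, with $g$ smooth and each $f_a$ Lipschitz, put
$$\mathcal AG(\nu)=\sum_a\partial_ag\;b(\nu)(f_a)+\frac{\nu(\ell)}2\sum_{a,a'}\partial_a\partial_{a'}g\;\operatorname{Cov}_\nu(f_a,f_{a'}).$$

**Theorem 9.** Suppose that $\nu_0^R\to\nu_0$ in probability, where $\nu_0\in\mathcal P$ and $\nu_0(\ell)>0$. The martingale problem for $\mathcal A$ started at $\nu_0$ has a unique solution with continuous paths. The processes $(\nu^R_{\lfloor Rt\rfloor})_{t\ge0}$ converge to it in law in $D([0,\infty),\mathcal P)$.

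The limit is a Fleming–Viot process that depends on the costs only through their means. The mean cost $\ell$ acts as an additional fitness, and its population average is the resampling rate.

To recover [1, Theorem 2.1], take $E=\{0,1\}$ with costs $\vartheta$ and $1$. Identify $\nu$ with $x=\nu(\{0\})$, and put $\Phi(x)=x+\rho(x)/\lambda$, where $\rho$ is the drift function of [1] and $\lambda>\operatorname{Lip}\rho$.

### One generation

**Lemma 10.** In the setting of Theorem 3, suppose $\xi\le1$, and put $N=R/\mu\ge R$. Let $|g|\le1$ with $\mathbb Eg(Y)=0$, and put $\bar g=\tau^{-1}\sum_{i\le\tau}g(Y_i)$. For $R$ above an absolute constant,
$$\Big|N\,\mathbb E\bar g-\frac{\mathbb E[\xi g(Y)]}\mu\Big|+\big|N\,\mathbb E\bar g^2-\mathbb Eg(Y)^2\big|+N\,\mathbb E|\bar g|^3\le\frac C{\sqrt R}.$$

*Proof.* Convexity gives $\mathbb Ee^{\theta\xi}\le\exp(\mu(e^\theta-1))$ for all real $\theta$. By Chernoff's bound, both $\mathbb P(\tau\le uN)$ for $u<1$ and $\mathbb P(\tau>uN)$ for $u>1$ are at most $e\,(ue^{1-u})^R$. Hence
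$$\mathbb P(|\log(\tau/N)|>z)\le Ce^{-cR\min(z,z^2)}.$$
For large $R$, integrating this bound gives
$$\|\tau/N-1\|_{L^6}+\|N/\tau-1\|_{L^6}\le C/\sqrt R.\tag{11}$$

Let $G_n=\sum_{i\le n}g(Y_i)$. Burkholder's inequality and (11) give $\|G_\tau\|_{L^6}\le C\sqrt N$. Wald's identities give $\mathbb EG_\tau^2=\mathbb E\tau\;\mathbb Eg(Y)^2$ and $N\le\mathbb E\tau\le N(1+1/R)$. Since $\bar g=(G_\tau/N)(N/\tau)$, the second and third estimates follow from (11) and Hölder's inequality.

For the first estimate, use exchangeability as in [1, Lemma 5.1]. The event $\{\tau=n+1\}$ is symmetric in the first $n$ pairs, and $\tau\ge2$. Therefore
$$\mathbb E\frac{G_{\tau-1}}{\tau-1}=\sum_{n\ge1}\mathbb E[g(Y_1);\,\tau=n+1]=0 .$$
It follows that
$$N\,\mathbb E\bar g=\mathbb E\Big[\frac N\tau\,g(Y_\tau)\Big]-\mathbb E\Big[\frac N\tau\,\frac{G_{\tau-1}}{\tau-1}\Big].$$
The last term is $O(N^{-1/2})$ by the moment bounds above. By (11) and Theorem 3, the first term is $\mathbb E[\xi g(Y)]/\mu+O(R^{-1/2})$. ∎

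### Proof of Theorem 9

**Step 1: tightness and limit points.** Write $Q=Q_R(\nu)$ and $\mu=Q(\ell_R)$. Apply Lemma 10 after dividing the costs and the budget by $K_R$. For each Lipschitz $f$,
$$\begin{aligned}R\,\mathbb E[\nu'(f)-Q(f)]&=\operatorname{Cov}_Q(\ell_R,f)+O_f\big(\mu\sqrt{K_R/R}\big),\\ R\,\mathbb E[(\nu'(f)-Q(f))^2]&=\mu\operatorname{Var}_Q(f)+O_f\big(\mu\sqrt{K_R/R}\big),\\ R\,\mathbb E|\nu'(f)-Q(f)|^3&=O_f\big(\mu\sqrt{K_R/R}\big).\end{aligned}$$
These estimates are uniform in $\nu$, and trivial when $\mu=0$. With assumptions 1 and 2, polarization and Taylor's formula give
$$R\,\big(\mathbb EG(\nu')-G(\nu)\big)\to\mathcal AG(\nu)\quad\text{uniformly in }\nu .$$

The functions $G$ form a dense algebra on the compact space $\mathcal P$, and each $\mathcal AG$ is continuous. Under these conditions the rescaled chains are tight, and every limit point solves the martingale problem for $\mathcal A$ [4, §§3.9 and 4.8]. The third-moment estimate and a union bound show that limit points have continuous paths. This step works for any limiting initial law.

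**Step 2: well-posedness when $\ell\equiv1$.** Existence follows from Step 1 with unit costs and $Q_R(\nu)=\nu+\frac\lambda R(\Phi(\nu)-\nu)$. For uniqueness we use an approximate form of the classical moment duality [5].

For $x\in E^n$, let $\epsilon_x$ be its empirical measure. Let $x^{i\to y}$ be $x$ with coordinate $i$ replaced by $y$. For $h\in C(E^n)$ put
$$H_\nu h(x)=\frac12\sum_{i\ne j}\big(h(x^{i\to x_j})-h(x)\big)+\lambda\sum_i\int\big(h(x^{i\to y})-h(x)\big)\,\Phi(\nu)(dy),$$
and let $Hh(x)=H_{\epsilon_x}h(x)$. The bounded operator $H$ generates a Moran model.

For any solution $(\nu_t)$, the process
$$\nu_t^{\otimes n}(h)-\int_0^t\nu_u^{\otimes n}(H_{\nu_u}h)\,du$$
is a martingale. For products of Lipschitz functions this is the martingale problem itself. It extends to all $h\in C(E^n)$ by linearity and uniform approximation.

Let $\Gamma:\mathcal P\to\mathbb R$ be $1$-Lipschitz. Put $h_0(x)=\Gamma(\epsilon_x)$, $h_t=e^{tH}h_0$ and $a=\lambda\operatorname{Lip}\Phi$. We claim that $h_t$ is $e^{at}$-Lipschitz for the metric
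$$d_n(x,x')=\frac1n\sum_id(x_i,x_i')\ge W_1(\epsilon_x,\epsilon_{x'}).$$
To see this, run two Moran models with the same clocks, and couple their $\Phi$-draws optimally. Resampling contributes zero drift to $d_n$, and the $\Phi$-draws contribute at most $a\,d_n$. Gronwall's inequality proves the claim.

Thus $y\mapsto h_t(x^{i\to y})$ is $(e^{at}/n)$-Lipschitz, and so
$$|(H_\nu-H)h_t(x)|\le ae^{at}\,W_1(\epsilon_x,\nu).$$
Since $E$ is compact,
$$\delta_n:=\sup_\nu\int W_1(\epsilon_x,\nu)\,\nu^{\otimes n}(dx)\to0.$$
Differentiating $u\mapsto\mathbb E\,\nu_u^{\otimes n}(h_{t-u})$ and integrating over $[0,t]$ gives
$$\big|\mathbb E\Gamma(\nu_t)-\mathbb E\,\nu_0^{\otimes n}(h_t)\big|\le(1+at\,e^{at})\,\delta_n\to0 .$$
So every initial law determines the one-dimensional marginals. This implies uniqueness in law [4, Theorem 4.4.2].

**Step 3: general $\ell$.** Fix $\delta>0$, and put $r(\nu)=\max(\nu(\ell),\delta)$ and $\lambda'=(\lambda+\|\ell\|_\infty)/\delta$. The measure $b(\nu)$ has total mass zero, and $b(\nu)\ge-(\lambda+\|\ell\|_\infty)\nu$. Therefore
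$$\Phi'(\nu)=\nu+\frac{b(\nu)}{\lambda'r(\nu)}$$
is a probability measure. The map $\Phi'$ is Lipschitz, because $\ell$ and $\Phi$ are Lipschitz and $E$ is bounded.

Let $\mathcal A'$ be the generator with unit costs and parameters $(\lambda',\Phi')$. Its martingale problem is well posed by Step 2. So is that of $r\mathcal A'$, by time change, since $r$ is continuous and bounded between positive constants [4, §6.1]. On $\{\nu(\ell)>\delta\}$ we have $r\mathcal A'=\mathcal A$. Well-posedness implies uniqueness for the problem stopped on leaving an open set [4, Theorem 4.6.1]. Hence continuous solutions for $\mathcal A$ are unique in law until $z_t=\nu_t(\ell)$ first falls to $\delta$.

It remains to show that $z$ never reaches $0$. Its drift is $b(\nu_t)(\ell)\ge-\lambda z_t$. Its quadratic variation has rate $z_t\operatorname{Var}_{\nu_t}(\ell)\le\|\ell\|_\infty z_t^2$. Before $z$ reaches $0$, Itô's formula therefore gives
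$$\log z_t\ge\log z_0-\big(\lambda+\tfrac12\|\ell\|_\infty\big)t+M_t,$$
where $M$ is a continuous local martingale with $\langle M\rangle_t\le\|\ell\|_\infty t$. So $\log z_t$ cannot tend to $-\infty$ in finite time.

Letting $\delta\downarrow0$ proves uniqueness. Step 1 then gives existence and convergence. ∎
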